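\documentclass[leqno,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{convention}[equation]{Convention}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \textit{#2}\par\smallskip}

\title{Gluing $\Spin(7)$--instantons along Cayley submanifolds by $L^2$ estimates}
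\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Walpuski's theorem that an unobstructed Fueter section over a Cayley submanifold can be glued into an unobstructed $\Spin(7)$--instanton.
  The linearised operator is inverted globally, using an $L^2$ estimate obtained by integration by parts.
  This replaces the weighted H\"older theory, the blow-up arguments and the patching of local inverses in the original proof.
\end{abstract}

\section{Introduction}

On a $\Spin(7)$--manifold $(X,\Phi)$ the bundle of $2$--forms has a distinguished summand of rank seven.
A connection whose curvature has no component in this summand is called a \textbf{$\Spin(7)$--instanton}.
Donaldson and Thomas \cite{DT} proposed these as the $8$--dimensional counterparts of anti-self-dual (ASD) instantons.
By Tian's work \cite{Tian}, a sequence of them can lose energy along a possibly singular Cayley submanifold $Q$, with ASD instantons forming in the normal spaces of $Q$.
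Donaldson and Segal \cite{DS} and Haydys \cite{Haydys} found the equation which should govern how these bubbles vary along $Q$, the Fueter equation.
For bubbles of charge one, Brendle \cite{Brendle} had reduced the corresponding gluing problem to a balancing condition on $Q$.
This article gives a new proof of the following existence theorem.

\begin{theorem}[Walpuski \cite{Walpuski}]\label{Thm_Main}
  Let $Q$ be a compact Cayley submanifold of a compact $\Spin(7)$--manifold $X$, and let $G$ be a compact Lie group.
  Assume that:
  \begin{itemize}
  \item $A_0$ is an unobstructed $\Spin(7)$--instanton on a $G$--bundle $E_0\to X$, and
  \item $\fI$ is an unobstructed Fueter section of an instanton moduli bundle associated with $Q$ and $E_0|_Q$.
  \end{itemize}
  Then, for some $\Lambda>0$, one $G$--bundle $E\to X$ carries unobstructed $\Spin(7)$--instantons $A_\lambda$, $\lambda\in(0,\Lambda]$, with the following properties.
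  \begin{enumerate}
  \item As $\lambda\to0$, $A_\lambda$ converges to $A_0$ over $X\setminus Q$.
  \item For every $x\in Q$, the blow-up of $A_\lambda$ at $x$ by the factor $1/\lambda$ converges to the pullback to $T_xX$ of an ASD instanton on $N_xQ$ representing $\fI(x)$.
  \item If $A_0$ is irreducible, then so is every $A_\lambda$.
  \end{enumerate}
  Convergence is in $C^\infty_{\mathrm{loc}}$, up to bundle isomorphisms.
\end{theorem}

\begin{remark}
  The terminology is recalled in Sections \ref{Sec_Review} and \ref{Sec_Fueter}.
  In \cite{Walpuski}, $Q$ is also required to be unobstructed.
  We do not use this.
  It follows from the hypothesis on $\fI$ anyway, since the deformation operator of $Q$ is a summand of the linearised Fueter operator.
\end{remark}

The difficulty lies in bounding a right inverse of the linearised equation at an approximate solution.
In \cite{Walpuski} this is done in weighted H\"older spaces.
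Model operators on $\R^8$ and on $X\setminus Q$ are inverted by means of Schauder estimates, blow-up arguments and a Liouville theorem.
The inverses are then patched together using a fine partition of unity on $Q$ and logarithmic cut-off functions.

We use none of these steps.
Instead, we treat the problem as Taubes' gluing construction \cite{Taubes82} in the four normal directions, with $Q$ as a space of parameters.
Near $Q$ the linearised operator is nearly a sum $D_H+D_N$ of a horizontal and a normal Dirac operator.
Expanding $\|(D_H+D_N)s\|_{L^2}^2$ reduces the basic estimate to a Hardy type inequality on $\R^4$.
An $L^2$ estimate alone cannot control the non-linearity in dimension eight.
However, this one can be differentiated along $Q$ at no cost, and then the scale-invariant embedding $\dot W^{1,2}(\R^4)\subset L^4(\R^4)$ suffices.
The argument has a fixed power of $\lambda$ to spare, so logarithmic losses can be ignored throughout.
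Reducible $A_0$ need no separate treatment.

Several ingredients are taken from earlier work, and are proved again here in the form we need.
The model connection is due to \cite{DS,Haydys}.
The approximate solution, the cancellation in its error term, the splitting off of the fibrewise zero modes, and the vanishing \eqref{Eq_Null} of their quadratic interaction are from \cite{Walpuski}; the splitting also appears in \cite{Brendle}.
The ansatz $a=d_A^*\omega$ is that of \cite{Taubes82}.
Expanding the square of $D_H+D_N$ is customary for adiabatic limits of Dirac operators \cite{BC,Maridakis}.
Our norms are a variant of the conormal Sobolev norms used for boundary layers, see, e.g., \cite{MR}.
Apart from the classical facts recalled in Sections \ref{Sec_Review} and \ref{Sec_ASD}, we only use textbook linear elliptic theory and the inequalities of Kato, Hardy and Sobolev.

\section{Background from $\Spin(7)$--geometry}\label{Sec_Review}

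General references for this section are \cite{HL,Joyce}.
We identify vectors with covectors and fix an invariant inner product on $\fg$.

\subsection{Instantons and the Dirac operator}

The parallel $4$--form $\Phi$ defines the orthogonal projection $\pi_7=\frac14(1+*(\Phi\wedge\cdot))$ from $\Lambda^2$ onto $\Lambda^2_7$, and the instanton equation reads $\pi_7F_A=0$.

\begin{definition}
  A $\Spin(7)$--instanton $A$ on $E$ is \textbf{irreducible} if $d_A$ is injective on $\Omega^0(X,\fg_E)$, and \textbf{unobstructed} if $d_A^*$ is injective on $\Omega^2_7(X,\fg_E)$.
\end{definition}

The spinor bundle of $X$ is $S=(\Lambda^0\oplus\Lambda^2_7)\oplus\Lambda^1$, with Clifford multiplication
\[
  c(v)a=(-\langle v,a\rangle,\,2\pi_7(v\wedge a)),\qquad c(v)(\xi,\omega)=\xi v-2\iota_v\omega.
\]
Thus, for any connection $A$, the Dirac operator on $S\otimes\fg_E$ is
\begin{equation}\label{Eq_Dirac}
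  D_Aa=(d_A^*a,\,2\pi_7d_Aa),\qquad D_A(\xi,\omega)=d_A\xi+2d_A^*\omega.
\end{equation}

\subsection{Linear algebra along a Cayley submanifold}

A \textbf{Cayley submanifold} $Q$ is one calibrated by $\Phi$; in particular, it is minimal.
Write $H=TQ$ and $N=NQ$.
Along $Q$ we have
\[
  \Phi=\mathrm{vol}_H+\mathrm{vol}_N-\sum_{i=1}^3\sigma_i\wedge\sigma_i',
\]
where $\sigma_i\in\Lambda^+H$ and $\sigma_i'\in\Lambda^+N$ are the K\"ahler forms of local quaternionic triples $J_i$ and $J_i'$.
From this formula one reads off an orthogonal splitting $\Lambda^2_7=\Lambda^2_3\oplus\Lambda^2_4$ with these properties:
\begin{itemize}
\item $\pi_7$ vanishes on $\Lambda^-N$, and $\sqrt2\,\pi_7$ maps $\Lambda^+N$ isometrically onto $\Lambda^2_3=\langle\sigma_i-\sigma_i'\rangle$.
\item On $H\otimes N=\mathrm{Hom}(H,N)$ we have $\pi_7=\frac14\gamma$, where $\gamma L=L-\sum_iJ_i'LJ_i$, and the image is $\Lambda^2_4$.
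\end{itemize}
Consequently, for every unit vector $h\in H_x$ there is an orthogonal decomposition
\begin{equation}\label{Eq_Splitting}
  S_x=T\oplus c(h)T\quad\text{with}\quad T=N_x\oplus\Lambda^0\oplus\Lambda^2_3,\quad c(h)N_x=\Lambda^2_4,
\end{equation}
and $T$ is preserved by $c(n)$ for $n\in N_x$.

The direct sum $\bar\nabla$ of the induced connections on $H$ and $N$ preserves $\Phi$.
Indeed, $\Phi$ has even degree in $N$ and the second fundamental form $\II$ changes this degree by one, so $\bar\nabla\Phi$ is the even part of $\nabla\Phi=0$.
Hence $\bar\nabla$ acts on $S|_Q$.
It is related to the Levi-Civita connection by the Gauss formula
\begin{equation}\label{Eq_Gauss}
  \nabla_h=\bar\nabla_h+\tfrac12\sum_jc(h_j)c(\II(h,h_j)).
\end{equation}
Here and below, $(h_j)$ and $(n_j)$ are local orthonormal frames of $H$ and $N$.

\section{ASD instantons over $\R^4$}\label{Sec_ASD}

Let $M$ be the moduli space of ASD instantons on a $G$--bundle over $S^4=\R^4\cup\{\infty\}$, framed at $\infty$.
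It is a smooth manifold on which $\SO(4)\times G$ acts.
For $y\in\R^4$ set $r=|y|$ and $w=(1+r^2)^{1/2}$.
Parallel transport of the framing along rays trivialises the bundle over $S^4\setminus\{0\}$; we call this the radial gauge.

\begin{definition}
  A smooth tensor $f$ on $\R^4$ with values in the adjoint bundle has \textbf{order $m$} if, in the radial gauge,
  $|\partial^jf|\le C_{j,\eps}\,r^{m-j+\eps}$ on $\{r\ge1\}$ for all $j\ge0$ and $\eps>0$.
  A smooth family has order $m$ if these bounds hold, locally uniformly, for it and all its derivatives in the parameters.
\end{definition}

In the radial gauge, the connection form of a smooth family of framed instantons is smooth at $\infty$ and vanishes there.
Applying the inversion $y\mapsto y/r^2$, we see that it has order $-3$.

Write $\Delta=-\sum_i\partial_i^2$ and $\Delta_I=\nabla_I^*\nabla_I$.
Both results of this section come from the inequality
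\begin{equation}\label{Eq_Barrier}
  \Delta w^{-\nu}=\nu w^{-\nu-2}\bigl(4-(\nu+2)r^2/w^2\bigr)\ge\nu(2-\nu)w^{-\nu-2}\qquad(0<\nu<2).
\end{equation}

\begin{lemma}\label{Lem_Green}
  Let $I$ be a framed instanton.
  If $f$ has order $-4$, then $\Delta_I\xi=f$ has a unique solution $\xi=\Delta_I^{-1}f$ of order $-2$.
  The same holds for smooth families.
\end{lemma}

\begin{proof}
  Suppose $|f|\le Cw^{-\nu-2}$, and solve the Dirichlet problem on a large ball.
  Kato's inequality $\Delta|\xi|\le|f|$, \eqref{Eq_Barrier} and the maximum principle give $|\xi|\le Cw^{-\nu}/(\nu(2-\nu))$.
  Let the radius tend to infinity.
  Rescaled interior estimates on the balls $B_{r/2}(y)$ bound the derivatives of the limit.
  Since $\nu<2$ is arbitrary, it has order $-2$.
  Uniqueness also follows from the maximum principle.

  For a family $I_t$ these estimates are locally uniform in $t$.
  The identity $\Delta_t^{-1}-\Delta_s^{-1}=\Delta_t^{-1}(\Delta_s-\Delta_t)\Delta_s^{-1}$ then shows that $\xi$ is differentiable in $t$, with $\dot\xi=\Delta_t^{-1}(\dot f-\dot\Delta_t\xi)$.
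  The term in parentheses has order $-4$, so we can iterate.
\end{proof}

Define $\delta_I=(d_I^*,\sqrt2\,d_I^+)\colon\Omega^1\to\Omega^0\oplus\Omega^+$, and let $P$ be the orthogonal projection onto its $L^2$--kernel.
We need three classical facts; see \cite{Taubes83}, \cite[Chapter 3]{DK} and \cite[Section 6.1]{DS}.
\begin{enumerate}
\item[(M1)] The Weitzenb\"ock formula $\delta_I\delta_I^*=\Delta_I$ holds.
\item[(M2)] $T_{[I]}M$ is the $L^2$--kernel of $\delta_I$.
  It is preserved by the complex structures in $\Lambda^+$.
  The velocity of a path $[I_t]$ is $\dot I-d_I\phi$ with $\phi=\Delta_I^{-1}d_I^*\dot I$.
\item[(M3)] For the $L^2$--metric, the Levi-Civita derivative of a vector field $\kappa$ along this path is $P(\dot\kappa+[\phi,\kappa])$.
\end{enumerate}
(The connection in (M3) is clearly metric.
Its torsion on a two-parameter family is $-Pd_I(\partial_s\phi_t-\partial_t\phi_s+[\phi_s,\phi_t])=0$.)

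\begin{prop}\label{Prop_Hardy}
  Let $0<\tau<1$.
  For compactly supported $\xi\in\Omega^0\oplus\Omega^+$ and $a\in\Omega^1$,
  \[
    \|w^{-1}\xi\|_{L^2}\le\|\delta_I^*\xi\|_{L^2}
    \quad\text{and}\quad
    \|w^{\tau-1}(a-Pa)\|_{L^2}\le C_\tau\|w^\tau\delta_Ia\|_{L^2},
  \]
  where $C_\tau$ depends only on $\tau$.
\end{prop}

\begin{proof}
  By (M1), $\|\delta_I^*\xi\|_{L^2}=\|\nabla_I\xi\|_{L^2}$.
  The first estimate thus follows from Kato's inequality and Hardy's inequality $\|f/r\|_{L^2}\le\|df\|_{L^2}$ on $\R^4$.

  For the second, set $\xi=\Delta_I^{-1}\delta_Ia$, which has order $-2$.
  Then $a-\delta_I^*\xi$ lies in the $L^2$--kernel of $\delta_I$, and $\delta_I^*\xi$ is orthogonal to this kernel.
  Hence $a-Pa=\delta_I^*\xi$.
  Multiply $|\nabla_I\xi|^2+\frac12\Delta|\xi|^2=\langle\delta_Ia,\xi\rangle$ by $w^{2\tau-2}$, integrate by parts and use \eqref{Eq_Barrier}:
  \[
    \|w^{\tau-1}\nabla_I\xi\|_{L^2}^2+2\tau(1-\tau)\|w^{\tau-2}\xi\|_{L^2}^2
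    \le\|w^\tau\delta_Ia\|_{L^2}\|w^{\tau-2}\xi\|_{L^2}.
  \]
  Young's inequality finishes the proof.
\end{proof}

\section{Fueter sections and the model on the normal bundle}\label{Sec_Fueter}

The \textbf{instanton moduli bundle} is $\fM=(\mathrm{Fr}(N)\times_QE_0|_Q)\times_{\SO(4)\times G}M$.
For a smooth section $\fI$, let $K^-\to Q$ be the pullback by $\fI$ of the vertical tangent bundle of $\fM$.
The connections on $N$ and $E_0|_Q$ define $\nabla\fI\in\Gamma(H\otimes K^-)$.
Together with the Levi-Civita connection of $M$, they also define a connection $\nabla^K$ on $K^-$.
By (M2), $\gamma$ acts on $H\otimes K^-$; let $K^+$ be its image.

\begin{definition}
  $\fI$ is a \textbf{Fueter section} if $\gamma\nabla\fI=0$.
  It is \textbf{unobstructed} if the linearisation $\gamma\nabla^K\colon\Gamma(K^-)\to\Gamma(K^+)$ is surjective.
\end{definition}

From now on we assume the hypotheses of Theorem \ref{Thm_Main}.

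\subsection{The model connection}

Let $p\colon N\to Q$ be the projection and set $B=p^*(A_0|_Q)$.
For sections $h$ of $H$ and $n$ of $N$, let $\tilde h$ and $\tilde n$ be the horizontal and vertical lifts to $N$.
The resulting splitting of $TN$ decomposes $2$--forms into types $(2,0)$, $(1,1)$ and $(0,2)$, with the horizontal degree first.

In local trivialisations of $N$ and $E_0|_Q$, a tensor on $N$ is a family of tensors on $\R^4$, so we can speak of its order.
Since $\tilde h$ differs from $h$ by a vector field linear in $y$, differentiation along $\tilde h$ and $w\tilde n$ preserves order.

\begin{prop}[cf.\ \cite{DS,Haydys}]\label{Prop_Model}
  There is a $G$--bundle $E_1\to N$, identified with $p^*(E_0|_Q)$ off the zero section, and a connection $I$ on $E_1$ such that:
  \begin{enumerate}
  \item $I|_{N_x}$ represents $\fI(x)$.
  \item If $\theta=I-B$, then $\theta(\tilde h)$ and $\theta(w\tilde n)$ have order $-2$ on $\{r\ge1\}$.
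  \item $F_I^{0,2}$ is anti-self-dual and $\gamma F_I^{1,1}=0$.
  \item Every smooth section $\kappa$ of $K^-$, regarded as a section of $p^*N\otimes\fg_{E_1}$, has order $-3$, and $\nabla_h^K\kappa=P\nabla_{\tilde h}\kappa$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Locally, $\fI$ is represented by smooth families of framed instantons.
  These have no automorphisms, so the families patch to a bundle $E_1$ with a connection along the fibres.
  The radial gauge identifies $E_1$ with $p^*(E_0|_Q)$ off the zero section.
  There the fibrewise connection is given by a vertical $1$--form $\theta'$ of order $-3$.
  Extend it to a connection $I'$ on $E_1$ which equals $B+\theta'$ on $\{r\ge1\}$.

  Use parallel transport to identify the fibres over a curve tangent to $h$.
  The derivative of the resulting path of instantons is $\dot I=\iota_{\tilde h}F_{I'}|_{N_x}$, which has order $-3$.
  By Lemma \ref{Lem_Green}, $\phi(h)=\Delta_I^{-1}d_I^*\dot I$ has order $-2$.
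  Regard $\phi$ as a horizontal $1$--form and set $I=I'+\phi$.
  Then (1) and (2) hold.
  By (M2), $\iota_{\tilde h}F_I|_{N_x}=\dot I-d_I\phi(h)=\nabla_h\fI$, and this gives (3).

  Any $\kappa$ is the velocity of a smooth variation of $\fI$, so it has order $-3$ by (M2) and Lemma \ref{Lem_Green}.
  The formula for $\nabla^K$ is (M3).
\end{proof}

\subsection{The model Dirac operator}

Equip $p^*(S|_Q)\otimes\fg_{E_1}$ with the connection induced by $\bar\nabla$ and $I$, and set
\[
  D_H=\sum_ic(h_i)\nabla_{\tilde h_i},\qquad D_N=\sum_jc(n_j)\nabla_{\tilde n_j}.
\]
Parallel transport in $N$ preserves Lebesgue measure $dy$, so both operators are formally self-adjoint for the measure $dy\,\mathrm{vol}_Q$.
If the frames are parallel at $x$, then $[\tilde h_i,\tilde n_j]=0$ on $N_x$.
Moreover, the curvature of $p^*(S|_Q)$ has type $(2,0)$.
Therefore
\begin{equation}\label{Eq_Anticommutator}
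  D_HD_N+D_ND_H=\sum_{i,j}c(h_i)c(n_j)F_I(\tilde h_i,\tilde n_j).
\end{equation}

On the summand $T=N_x\oplus(\Lambda^0\oplus\Lambda^+N_x)$ of \eqref{Eq_Splitting}, the operator $D_N$ is $(a,\xi)\mapsto(\delta_I^*\xi,\delta_Ia)$.
Since $D_N$ anticommutes with $c(h)$, it acts on $c(h)T$ in the same way up to sign.
Its $L^2$--kernel on $N_x$ is thus $K_x^-\oplus c(h)K_x^-$.
In particular, $c(h)K_x^-$ does not depend on the unit vector $h$, and so equals $K_x^+$.
We write $K=K^-\oplus K^+$, and now let $P$ denote the fibrewise projection onto $K$.
Elements of $K^-$ take values in $N$, and elements of $K^+$ take values in $\Lambda^2_4$.

The formula $\nabla_h^K=P\nabla_{\tilde h}$ defines a metric connection on all of $K$, compatible with Clifford multiplication by $H$.
Hence
\[
  \cF=\sum_ic(h_i)\nabla^K_{h_i}
\]
is a self-adjoint Dirac operator on $Q$.
It interchanges $K^\pm$ and equals $\frac12\gamma\nabla^K$ on $K^-$.
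Let $\|\cdot\|_{Q,k}$ be the $W^{k,2}$--norm on $Q$, and let $\Pi$ be the $L^2$--projection onto $\ker\cF$.
Then
\begin{equation}\label{Eq_EllipticQ}
  \|\kappa\|_{Q,k+1}\le C_k\bigl(\|\cF\kappa\|_{Q,k}+\|\Pi\kappa\|_{Q,0}\bigr).
\end{equation}
Since $\fI$ is unobstructed, $\Pi$ vanishes on $\Gamma(K^+)$.

\section{The approximate instantons}\label{Sec_Approx}

\begin{convention}
  We write $f\lesssim g$ if, for every $\eps>0$, we have $f\le\lambda^{-\eps}g$ for all sufficiently small $\lambda$.
  How small may depend on $\eps$, on the number of derivatives involved and on the fixed data, but not on the section being estimated.
  Thus $\lesssim$ hides constants and powers of $|\log\lambda|$.
  If $f\lesssim g+\lambda^\nu f$ with $\nu>0$ and $f$ finite, then $f\lesssim g$.
\end{convention}

\subsection{Pregluing}

After rescaling $\Phi$, we may assume that the exponential map embeds $\{r<4\}\subset N$ in $X$.
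We regard $U=\{r\le3\}$ as a subset of both.
Extend $r$ smoothly to $X$, with $r>3$ outside $U$, and set
\[
  \rho=(\lambda^2+r^2)^{1/2}.
\]
Fix a smooth function $\chi_0\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
Set $\chi=\chi_0(r)$ and $\beta=1-\chi_0(r/\lambda)$.

Radial parallel transport from $Q$ identifies $E_0|_U$ with $p^*(E_0|_Q)$ and $S|_U$ with $p^*(S|_Q)$.
The second identification respects $c$, $\wedge$ and $\pi_7$.
In the first, $A_0=B+\alpha$, where $\alpha$ vanishes along $Q$.

Let $I_\lambda=B+\theta_\lambda$ be the pullback of $I$ by $y\mapsto y/\lambda$.
Its bundle is identified with $E_0$ over $U\setminus Q$, and gluing the two gives a bundle $E$ over $X$.
These bundles vary smoothly with $\lambda$, so they are all isomorphic.
Define a connection $A$ on $E$, depending on $\lambda$, by
\[
  A=B+\beta\alpha+\chi\theta_\lambda.
\]
It equals $I_\lambda$ for $r\le\lambda$, and $A_0$ for $r\ge2$.
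We write $D=D_A$, and from now on $D_H$ and $D_N$ are formed with $I_\lambda$.

\subsection{Conormal Sobolev spaces}

Fix a finite list of \textbf{admissible} vector fields on $X$, consisting of:
\begin{itemize}
\item the fields $\tilde h$ and $\rho\tilde n$, where $h$ and $n$ run through finite sets of sections spanning $H$ and $N$, and $\tilde h,\tilde n$ are extended smoothly from $U$ to $X$;
\item some fixed vector fields which vanish on $\{r\le2\}$ and span $TX$ on $\{r\ge3\}$.
\end{itemize}
The letter $V$ always denotes an admissible field.

\begin{definition}
  For a tensor $f$ depending on $\lambda$, we write $f=O(\lambda^l\rho^m)$ if
  $|\nabla_{V_1}\cdots\nabla_{V_j}f|\lesssim\lambda^l\rho^m$ uniformly, for every $j\ge0$ and all admissible $V_1,\dots,V_j$.
  Here $\nabla$ is induced by $A$ and the Levi-Civita connection.
\end{definition}

On $U$ we have $\tilde h\rho=0$ and $\rho\,\tilde n\rho=\langle n,y\rangle$, and the vertical part of $[\tilde h,\tilde h']$ is linear in $y$.
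Also, $y\mapsto y/\lambda$ takes $\tilde h$ to $\tilde h$ and $\rho\tilde n$ to $w\tilde n$.
This gives the following rules.
\begin{enumerate}
\item[(O1)] $\rho^m=O(\rho^m)$, and $\chi$, $\beta$, $V$ and $\nabla V$ are $O(1)$.
  A fixed smooth tensor vanishing to order $m$ along $Q$ is $O(\rho^m)$.
\item[(O2)] The brackets $[V,V']$, and $\rho Z$ for any fixed smooth vector field $Z$, are combinations of admissible fields with coefficients $O(1)$.
\item[(O3)] If $f$ has order $m$ on $N$, then $f(x,y/\lambda)=O((\rho/\lambda)^m)$ on $U$.
\end{enumerate}
At first (O1) refers to the connections $B$ or $A_0$, and (O3) to $I_\lambda$ or, for $r\ge\lambda$, to $B$.
Using $B$ we find
\begin{equation}\label{Eq_Forms}
  \alpha=O(\rho)\quad\text{and}\quad\theta_\lambda(V)=O(\lambda^2\rho^{-2})\qquad\text{on }U\cap\{r\ge\lambda\}.
\end{equation}
So on this set the operators $\nabla_V$ defined by $A$, $A_0$, $B$ and $I_\lambda$ differ by $O(1)$, and all four give $O(\cdot)$ the same meaning.
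Likewise, $p^*\bar\nabla$ may replace the Levi-Civita connection.
From \eqref{Eq_Forms} and (O2) we obtain
\begin{equation}\label{Eq_Differences}
  A-I_\lambda=O(\rho)\ \text{ on }U,\qquad A-A_0=O(\lambda^2\rho^{-3})\ \text{ on }\{r\ge\lambda\}.
\end{equation}
They also give $(F_{I_\lambda}-F_B)(V,V')=O(\lambda^2\rho^{-2})$ for $r\ge\lambda$.
For $r\le2\lambda$ we have $F_{I_\lambda}(V,V')=O(1)$ by (O3).
As $F_B$ has type $(2,0)$, it follows that on $U$
\begin{equation}\label{Eq_Curvature}
  F_{I_\lambda}^{2,0}-\beta F_B=O(\lambda^2\rho^{-2}),\qquad
  F_{I_\lambda}^{1,1}=O(\lambda^2\rho^{-3}),\qquad
  F_{I_\lambda}^{0,2}=O(\lambda^2\rho^{-4}).
\end{equation}
Since $F_A-F_{I_\lambda}=O(1)$ by \eqref{Eq_Differences}, we have $\iota_VF_A=O(\rho^{-1})$ and $F_A=O(\rho^{-2})$ on $X$.

\begin{definition}
  Let $\|\cdot\|$ be the $L^2$--norm on $X$, and set
  \[
    \|s\|_k=\sum_{j\le k}\ \sum_{V_1,\dots,V_j}\|\nabla_{V_1}\cdots\nabla_{V_j}s\|,
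    \qquad
    \|s\|_{1,k}=\|\nabla s\|_k+\|s/\rho\|_k.
  \]
\end{definition}

For fixed $\lambda$ these are equivalent to the $W^{k,2}$-- and $W^{k+1,2}$--norms.
By (O1) and (O2),
\begin{equation}\label{Eq_Norms}
  \|s\|_{k+1}\lesssim\|s\|_{1,k}\lesssim\lambda^{-1}\|s\|_{k+1}.
\end{equation}
The commutator $[\nabla,\nabla_V]s$ is the sum of $\nabla_{\nabla V}s$ and the curvature contracted with $V$ and applied to $s$.
It therefore has the form $O(1)\nabla s+O(\rho^{-1})s$.
This is why admissible derivatives cost nothing:
\begin{equation}\label{Eq_Commutator}
  \|[D,\nabla_V]s\|_k\lesssim\|s\|_{1,k},\qquad
  \|s\|_{1,k+1}\lesssim\|s\|_{1,k}+\sum_V\|\nabla_Vs\|_{1,k}\lesssim\|s\|_{1,k+1}.
\end{equation}

\subsection{The error terms}

\begin{prop}\label{Prop_Error}
  \leavevmode
  \begin{enumerate}
  \item The error $e=\pi_7F_A$ is $O(\lambda^2\rho^{-2})$; hence $\|e\|_k\lesssim\lambda^2$ for every $k$.
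  \item On $U$ we have $D=D_H+D_N+\rho\,\cE$, where $\cE=O(1)+\sum_VO(1)\nabla_V$.
  \end{enumerate}
\end{prop}

\begin{proof}
  For $v\in H_x\oplus N_x$, let $\hat v$ be its parallel transport along the ray to $y\in N_x$.
  The lift $\tilde v$ is the value of a Jacobi field along this ray, and Taylor expansion gives
  \begin{equation}\label{Eq_Frames}
    \hat n=\tilde n+O(\rho^2),\qquad\hat h=\tilde h+\widetilde{\II_yh}+O(\rho^2).
  \end{equation}
  Here $\II_y\in\mathrm{End}(H_x)$ is the shape operator, which is linear in $y$.

  (1) By \eqref{Eq_Frames}, the coframes dual to $(\tilde h_i,\tilde n_j)$ and $(\hat h_i,\hat n_j)$ differ by $O(\rho)$, and their normal members differ only by $O(\rho^2)$.
  If we substitute the second coframe for the first in $F_{I_\lambda}^{1,1}$ and $F_{I_\lambda}^{0,2}$, then $\pi_7$ annihilates the results, by Proposition \ref{Prop_Model}(3).
  Hence \eqref{Eq_Curvature} gives
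  \[
    \pi_7(F_{I_\lambda}-\beta F_B)=O(\lambda^2\rho^{-2})+O(\rho)\,O(\lambda^2\rho^{-3})+O(\rho^2)\,O(\lambda^2\rho^{-4})=O(\lambda^2\rho^{-2}).
  \]
  Now consider $F_A-\beta F_{A_0}-(F_{I_\lambda}-\beta F_B)$.
  It is $O(1)$ for $r\le2\lambda$, equals $[\alpha\wedge\theta_\lambda]$ for $2\lambda\le r\le1$, and is $O(\lambda^2)$ for $1\le r\le3$.
  In each case it is $O(\lambda^2\rho^{-2})$.
  Since $\pi_7F_{A_0}=0$, the pointwise bound follows.
  The integral bound holds because $\int_{r\le2}\rho^{-4}\,dy\le C|\log\lambda|$.

  (2) We have $D=\sum_vc(v)\nabla_{\hat v}$, where $v$ runs through the $h_i$ and $n_j$.
  By \eqref{Eq_Frames} and (O2), replacing $\hat v$ by $\tilde v$ changes $D$ by $\rho\sum_VO(1)\nabla_V$.
  Next replace $A$ by $I_\lambda$, and the Levi-Civita connection by the pullback of its restriction to $Q$.
  These changes are $O(\rho)$, by \eqref{Eq_Differences} and because $S|_U$ was identified by radial transport.
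  By \eqref{Eq_Gauss}, the resulting operator differs from $D_H+D_N$ by
  \[
    \tfrac12\sum_{i,j}c(h_i)c(h_j)c(\II(h_i,h_j))=-\tfrac12c(\operatorname{tr}\II),
  \]
  which vanishes since $Q$ is minimal.
\end{proof}

\subsection{The zero modes}

For a section $\eta$ of $p^*(S|_Q)\otimes\fg_{E_1}$, set $\eta_\lambda(x,y)=\lambda^{-2}\eta(x,y/\lambda)$.
This preserves the fibrewise inner product $(s,t)(x)=\int_{N_x}\langle s,t\rangle\,dy$.

\begin{definition}
  Define $\mu\colon\Gamma(K)\to\Gamma(X,S\otimes\fg_E)$ and $\pi\colon\Gamma(X,S\otimes\fg_E)\to\Gamma(K)$ by
  \[
    \mu\kappa=\chi\kappa_\lambda,\qquad\langle\pi s,\kappa\rangle=(s,\mu\kappa).
  \]
\end{definition}

If $\eta$ has order $-3$, then $\chi\eta_\lambda=O(\lambda\rho^{-3})$.
Let $\psi=O(\lambda\rho^{-3})$ be any section supported in $\{r\le2\}$, and let $f$ be a function on $Q$.
The $L^2$--norms of $\lambda\rho^{-3}$ and $\lambda\rho^{-2}$ over $N_x\cap U$ are $\lesssim1$ and $\lesssim\lambda$, respectively.
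Using $h(s,\psi)=(\nabla_{\tilde h}s,\psi)+(s,\nabla_{\tilde h}\psi)$ and Cauchy--Schwarz, we get
\begin{equation}\label{Eq_Pairing}
  \|f\psi\|_k\lesssim\|f\|_{Q,k},\qquad
  \|(s,\psi)\|_{Q,k}\lesssim\min\{\|s\|_k,\ \lambda\|s/\rho\|_k\}.
\end{equation}
If $\eta$ and $\zeta$ have order $-3$, then integrating $r^{-6+\eps}$ over $\{r\ge1/\lambda\}$ gives
\begin{equation}\label{Eq_Tail}
  \|(\chi\eta_\lambda,\chi\zeta_\lambda)-(\eta,\zeta)\|_{C^k(Q)}\lesssim\lambda^2.
\end{equation}

\begin{prop}\label{Prop_Modes}
  For every $k\ge0$:
  \begin{enumerate}
  \item $\|\mu\kappa\|_k\lesssim\|\kappa\|_{Q,k}$ and $\|\pi s\|_{Q,k}\lesssim\min\{\|s\|_k,\lambda\|s/\rho\|_k\}$.
  \item $\|\pi\mu\kappa-\kappa\|_{Q,k}\lesssim\lambda^2\|\kappa\|_{Q,k}$.
  \item $\|D\mu\kappa\|_k\lesssim\|\kappa\|_{Q,k+1}$.
  \item $\|\pi\nabla_Vs\|_{Q,k}\lesssim\|\pi s\|_{Q,k+1}+\lambda\|s/\rho\|_k$.
  \end{enumerate}
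\end{prop}

\begin{proof}
  Using a partition of unity, fix finitely many $\eta_j\in\Gamma(K)$ such that $\kappa=\sum_j\langle\kappa,\eta_j\rangle\eta_j$ for all $\kappa$.
  With $\psi_j=\mu\eta_j$ we have $\mu\kappa=\sum_j\langle\kappa,\eta_j\rangle\psi_j$ and $\pi s=\sum_j(s,\psi_j)\eta_j$.
  So (1) and (2) follow from \eqref{Eq_Pairing} and \eqref{Eq_Tail}.

  We have $D_N\psi_j=c(d\chi)(\eta_j)_\lambda$.
  Proposition \ref{Prop_Error}(2) then gives $D\psi_j=O(\lambda\rho^{-3})$, and (3) follows from the Leibniz rule and \eqref{Eq_Pairing}.

  For (4) it suffices to consider $V=\tilde h$ and $V=\rho\tilde n$.
  Apply \eqref{Eq_Pairing} to
  \[
    (\nabla_{\tilde h}s,\psi_j)=h\langle\pi s,\eta_j\rangle-(s,\nabla_{\tilde h}\psi_j),\qquad
    (\nabla_{\rho\tilde n}s,\psi_j)=-(s,\nabla_{\tilde n}(\rho\psi_j)).\qedhere
  \]
\end{proof}

\section{The linear estimates}\label{Sec_Linear}

\begin{prop}\label{Prop_Inverse}
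  For small $\lambda$, the operator $\Box=\pi_7d_Ad_A^*$ is invertible on $\Omega^2_7(X,\fg_E)$.
  The right inverse $R=d_A^*\Box^{-1}$ of $\pi_7d_A$ can be written as $Rb=\mu\kappa+u$ with $\kappa\in\Gamma(K^-)$, where for every $k\ge0$
  \[
    \|u\|_{1,k}\lesssim\|b\|_k
    \quad\text{and}\quad
    \|\kappa\|_{Q,k+1}\lesssim\|\pi b\|_{Q,k}+\lambda\|b\|_k.
  \]
\end{prop}

We first estimate $D$ up to the zero modes, and then show that $D$ acts on the zero modes like $\cF$.
Unobstructedness enters after that, to remove the remaining lower order term.

\subsection{The basic estimate}

\begin{prop}\label{Prop_Basic}
  For every $k\ge0$ and $s\in\Gamma(X,S\otimes\fg_E)$,
  \[
    \|s\|_{1,k}\lesssim\|Ds\|_k+\|s\|+\lambda^{-1}\|\pi s\|_{Q,k}.
  \]
\end{prop}

\begin{proof}
  The proof is by induction on $k$.

  \step{1}{The case $k=0$.}
  Apply the Weitzenb\"ock formula $D^2=\nabla^*\nabla+O(\rho^{-2})$ to $s$ and to $\rho s$:
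  \begin{equation}\label{Eq_Weitzenbock}
    \|\nabla s\|\lesssim\|Ds\|+\|s/\rho\|,\qquad\|\rho\nabla s\|\lesssim\|Ds\|+\|s\|.
  \end{equation}
  By the first inequality, it suffices to bound $\|t/\rho\|$ for $t=\chi s$.
  By the second inequality and Proposition \ref{Prop_Error}(2),
  \[
    \|(D_H+D_N)t\|\lesssim\|Ds\|+\|s\|.
  \]
  Expand the square of the left-hand side, using the measure $dy\,\mathrm{vol}_Q$, which is comparable to $\mathrm{vol}_X$ on $U$.
  The cross term is given by \eqref{Eq_Anticommutator}, and $|F_{I_\lambda}^{1,1}|\lesssim\lambda\rho^{-2}$ by \eqref{Eq_Curvature}.
  Dropping $\|D_Ht\|^2$, we obtain
  \[
    \|D_Nt\|^2\lesssim\|Ds\|^2+\|s\|^2+\lambda\|t/\rho\|^2.
  \]

  By the definition of $\pi$, the fibrewise projection of $t$ onto the $L^2$--kernel of $D_N$ is $(\pi s)_\lambda$.
  The inequalities of Proposition \ref{Prop_Hardy} are scale invariant, so they hold for $I_\lambda$ with $\rho$ in place of $w$.
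  Apply them in each fibre to both summands of \eqref{Eq_Splitting}, and integrate over $Q$.
  Since $\lambda\le\rho\le4$ on $U$ and $\tau$ is arbitrarily small, this gives $\|(t-(\pi s)_\lambda)/\rho\|_{L^2(U)}\lesssim\|D_Nt\|$.
  Therefore
  \[
    \|t/\rho\|\lesssim\|Ds\|+\|s\|+\lambda^{1/2}\|t/\rho\|+\lambda^{-1}\|\pi s\|_{Q,0},
  \]
  and the third term on the right can be absorbed.

  \step{2}{From $k$ to $k+1$.}
  Apply the estimate for $k$ to $\nabla_Vs$.
  By \eqref{Eq_Commutator} and Proposition \ref{Prop_Modes}(4),
  \[
    \|\nabla_Vs\|_{1,k}\lesssim\|Ds\|_{k+1}+\lambda^{-1}\|\pi s\|_{Q,k+1}+\|s\|_{1,k}.
  \]
  Sum over $V$, use \eqref{Eq_Commutator} again, and bound $\|s\|_{1,k}$ by the induction hypothesis.
\end{proof}

\subsection{Comparison of $D$ with $\cF$}

Every section can be written as $s=\mu\kappa+u$ with $\kappa=\pi s$.
Set
\[
  [s]_k=\|\kappa\|_{Q,k+1}+\|u\|_{1,k}.
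\]
By \eqref{Eq_Norms} and Proposition \ref{Prop_Modes}(1), $\|s\|_{k+1}\lesssim[s]_k$.

\begin{prop}\label{Prop_Comparison}
  For every $k\ge0$ and $s\in\Gamma(X,S\otimes\fg_E)$,
  \begin{align}
    \|\pi Ds-\cF\pi s\|_{Q,k}&\lesssim\lambda[s]_k,\label{Eq_Intertwine}\\
    [s]_k&\lesssim\|Ds\|_k+\|s\|.\label{Eq_APriori}
  \end{align}
\end{prop}

\begin{proof}
  Write $D=D_H+D_N+\rho\,\cE$, and let $\eta$ be one of the sections $\eta_j$ fixed above.
  By Proposition \ref{Prop_Modes}(1), $\|\pi(\rho\,\cE s)\|_{Q,k}\lesssim\lambda\|s\|_{k+1}$.
  Next, $\langle\pi D_Ns,\eta\rangle=(s,c(d\chi)\eta_\lambda)$ and $c(d\chi)\eta_\lambda=O(\lambda)$, so $\|\pi D_Ns\|_{Q,k}\lesssim\lambda\|s\|_k$.

  Since $\pi$ commutes with $c(h)$, it remains to compare $\pi\nabla_{\tilde h}$ with $\nabla^K_h\pi$, where $\nabla$ now denotes the model connection.
  Set $\zeta=\nabla_{\tilde h}\eta-\nabla_h^K\eta$.
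  It has order $-3$ and is fibrewise orthogonal to $K$.
  Differentiating $\langle\pi s,\eta\rangle=(s,\chi\eta_\lambda)$ gives
  \[
    \langle\nabla^K_h\pi s-\pi\nabla_{\tilde h}s,\eta\rangle=(s,\chi\zeta_\lambda)=(u,\chi\zeta_\lambda)+(\mu\kappa,\chi\zeta_\lambda).
  \]
  In the norm $\|\cdot\|_{Q,k}$, the first term is $\lesssim\lambda\|u/\rho\|_k$ by \eqref{Eq_Pairing}, and the second is $\lesssim\lambda^2\|\kappa\|_{Q,k}$ by \eqref{Eq_Tail}.
  This proves \eqref{Eq_Intertwine}.

  By Proposition \ref{Prop_Modes}(2), $\|\pi u\|_{Q,k}\lesssim\lambda^2\|\kappa\|_{Q,k}$.
  Apply Proposition \ref{Prop_Basic} to $u$, using Proposition \ref{Prop_Modes}(3):
  \[
    \|u\|_{1,k}\lesssim\|Ds\|_k+\|s\|+\|\kappa\|_{Q,k+1}.
  \]
  On the other hand, \eqref{Eq_EllipticQ} and \eqref{Eq_Intertwine} give
  \[
    \|\kappa\|_{Q,k+1}\lesssim\|Ds\|_k+\|s\|+\lambda[s]_k.
  \]
  Combining the two and absorbing $\lambda[s]_k$ proves \eqref{Eq_APriori}.
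\end{proof}

\subsection{The estimate away from $Q$}

\begin{lemma}\label{Lem_Outer}
  For $u\in\Omega^2_7(X,\fg_E)$ we have $\|u\|\lesssim\|\rho Du\|+\lambda\|u/\rho\|$.
  If $A_0$ is irreducible, then this also holds for $u\in\Omega^0(X,\fg_E)$.
\end{lemma}

\begin{proof}
  Regard $\beta u$ as taking values in $\fg_{E_0}$.
  Since $\pi_7F_{A_0}=0$, the terms $d_{A_0}\xi$ and $d_{A_0}^*\omega$ in \eqref{Eq_Dirac} are $L^2$--orthogonal.
  Thus $\ker D_{A_0}$ splits according to degree, and the hypotheses imply $\beta u\perp\ker D_{A_0}$.
  Therefore $\beta u=D_{A_0}a$ with $\|a\|_{W^{1,2}}\le C\|\beta u\|$.
  Hardy's inequality in the normal directions gives $\|a/r\|\le C\|a\|_{W^{1,2}}$.
  Hence
  \[
    \|\beta u\|^2=\langle a,D_{A_0}(\beta u)\rangle_{L^2}\le C\|\beta u\|\,\|\rho D_{A_0}(\beta u)\|.
  \]
  By \eqref{Eq_Differences}, and because $\beta=1$ for $r\ge2\lambda$, both $\rho|D_{A_0}(\beta u)-\beta Du|$ and $|(1-\beta)u|$ are $\lesssim\lambda|u|/\rho$.
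\end{proof}

\subsection{Proof of Proposition \ref{Prop_Inverse}}

\step{1}{For $\omega\in\Omega^2_7(X,\fg_E)$ we have $[\omega]_k\lesssim\|D\omega\|_k$.}
Write $\omega=\mu\kappa+u$ with $\kappa=\pi\omega$.
Then $\kappa\in\Gamma(K^+)$ and $u\in\Omega^2_7(X,\fg_E)$.
Since $\Pi\kappa=0$, \eqref{Eq_EllipticQ} and \eqref{Eq_Intertwine} give
\[
  \|\kappa\|_{Q,1}\lesssim\|D\omega\|+\lambda[\omega]_0.
\]
Lemma \ref{Lem_Outer} and Proposition \ref{Prop_Modes}(3) give
\[
  \|u\|\lesssim\|D\omega\|+\|\kappa\|_{Q,1}+\lambda[\omega]_0.
\]
Thus $\|\omega\|\lesssim\|D\omega\|+\lambda[\omega]_0$.
Insert this into \eqref{Eq_APriori} and absorb the last term.

\step{2}{$\Box$ is invertible and $[Rb]_k\lesssim\|b\|_k$.}
The operator $\Box$ is self-adjoint, has the principal symbol of $\frac14D^2$, and is injective by Step 1.
So it is invertible.
Set $\omega=\Box^{-1}b$ and $a=Rb=\frac12D\omega$.
By Step 1,
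\[
  \|a\|^2=\langle b,\omega\rangle_{L^2}\lesssim\|b\|\,\|a\|,
\]
that is, $\|a\|\lesssim\|b\|$.
We have $Da=(d_A^*d_A^*\omega,2b)$.
On $\Omega^2_7$ the operator $d_A^*d_A^*$ is the adjoint of $\xi\mapsto[e,\xi]$, and $e=O(1)$.
Hence \eqref{Eq_APriori} and Step 1 give
\[
  \|a\|_{k+1}\lesssim[a]_k\lesssim\|b\|_k+\|\omega\|_k+\|a\|\lesssim\|b\|_k+\|a\|_k.
\]
The claim follows by induction on $k$.
With $\kappa=\pi a$ and $u=a-\mu\kappa$, it contains the asserted bound on $u$.

\step{3}{The bound on $\kappa=\pi a$.}
Since $\pi$ vanishes on $\Omega^0$, we have $\pi Da=2\pi b$.
Apply \eqref{Eq_Intertwine} to $a$ and to $\omega$:
\[
  \|2\pi b-\cF\kappa\|_{Q,k}\lesssim\lambda\|b\|_k,\qquad
  \|2\kappa-\cF\pi\omega\|_{Q,0}\lesssim\lambda\|b\|.
\]
As $\Pi\cF=0$, the second inequality yields $\|\Pi\kappa\|_{Q,0}\lesssim\lambda\|b\|$.
Now use \eqref{Eq_EllipticQ}.
\qed

\section{Proof of Theorem \ref{Thm_Main}}

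It remains to control the quadratic term.
If $s$ is compactly supported in a chart with coordinates $z_1,\dots,z_8$, then Kato's inequality and the fundamental theorem of calculus, applied $j$ times, give
\begin{equation}\label{Eq_FTC}
  |s|\le\int_{\R^j}|\nabla_j\cdots\nabla_1s|\,dz_1\cdots dz_j.
\end{equation}
Cover $X$ by finitely many fixed charts $(x,y)\in\R^4\times\R^4$.
We take each of them either to stay away from $Q$, or to consist of coordinates $x$ on $Q$ and orthonormal linear coordinates $y$ on the fibres of $N$.
In both cases, $\partial_{x_i}$ and $\rho\partial_{y_i}$ are combinations of admissible fields with coefficients $O(1)$.

\begin{prop}\label{Prop_Quadratic}
  Set $q(a,a')=\frac12\pi_7[a\wedge a']$.
  For $k\ge8$ we have
  \[
    \|q(a,a')\|_k\lesssim\|a\|_{1,k}\|a'\|_{1,k}.
  \]
  Moreover,
  \begin{equation}\label{Eq_Null}
    \pi q(\mu\kappa,\mu\kappa')=0\qquad\text{for }\kappa,\kappa'\in\Gamma(K^-).
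  \end{equation}
\end{prop}

\begin{proof}
  In each term produced by the Leibniz rule, one factor carries at most $k/2\le k-4$ derivatives.
  By \eqref{Eq_Commutator}, it is therefore enough to show that $\|\,|s|\,|t|\,\|\lesssim\|s\|_{1,4}\|t\|_{1,0}$.
  We may assume that $s$ and $t$ are supported in one chart.
  Sobolev's inequality on $\R^4$, together with Kato's, gives
  \[
    \int\|t(x,\cdot)\|_{L^4}^2\,dx\le C\|\nabla t\|^2.
  \]
  Use \eqref{Eq_FTC} in the four variables $x$, and then the same inequality:
  \[
    \sup_x\|s(x,\cdot)\|_{L^4}\le\int\|\nabla_{x_4}\cdots\nabla_{x_1}s(x,\cdot)\|_{L^4}\,dx\lesssim\|s\|_{1,4}.
  \]
  H\"older's inequality in $y$ now gives the estimate.

  The forms $\mu\kappa$ and $\mu\kappa'$ take values in $N$.
  So $q(\mu\kappa,\mu\kappa')$ takes values in $\Lambda^2_3$, and is pointwise orthogonal to every element of $K$.
\end{proof}

\step{1}{Solving the equation.}
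The connection $A+Rb$ is a $\Spin(7)$--instanton precisely if
\begin{equation}\label{Eq_FixedPoint}
  b=-e-q(Rb,Rb).
\end{equation}
For $k\ge8$, let $Y_k$ be the completion of $\Omega^2_7(X,\fg_E)$ in the norm
\[
  \|b\|_{Y_k}=\|b\|_k+\lambda^{-1/2}\|\pi b\|_{Q,k}.
\]
By Proposition \ref{Prop_Inverse}, Proposition \ref{Prop_Modes}(1) and \eqref{Eq_Norms}, we have $Rb=\mu\kappa+u$ with
\begin{equation}\label{Eq_Pieces}
  \|u\|_{1,k}\lesssim\|b\|_{Y_k},\qquad\|\mu\kappa\|_{1,k}\lesssim\lambda^{-1/2}\|b\|_{Y_k}.
\end{equation}
Proposition \ref{Prop_Quadratic} then gives $\|q(Rb,Rb')\|_k\lesssim\lambda^{-1}\|b\|_{Y_k}\|b'\|_{Y_k}$.
By \eqref{Eq_Null}, the product of the two large terms does not contribute to $\pi q$, so $\|\pi q(Rb,Rb')\|_{Q,k}\lesssim\lambda^{-1/2}\|b\|_{Y_k}\|b'\|_{Y_k}$.
Together with Proposition \ref{Prop_Error}(1), this shows
\[
  \|q(Rb,Rb')\|_{Y_k}\lesssim\lambda^{-1}\|b\|_{Y_k}\|b'\|_{Y_k}
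  \quad\text{and}\quad
  \|e\|_{Y_k}\lesssim\lambda^{3/2}.
\]
On the closed ball of radius $\lambda^{5/4}$ in $Y_k$, the right-hand side of \eqref{Eq_FixedPoint} thus has norm $\lesssim\lambda^{3/2}$ and Lipschitz constant $\lesssim\lambda^{1/4}$.
For small $\lambda$ it has a unique fixed point in this ball.

Let $b$ be the fixed point for $k=8$, and set $a=Rb$ and $A_\lambda=A+a$.
The form $\omega=\Box^{-1}b\in W^{10,2}$ solves the elliptic equation $\Box\omega=-e-q(d_A^*\omega,d_A^*\omega)$.
By bootstrapping it is smooth, and so is $A_\lambda$.

\step{2}{Convergence.}
The norms of $Y_k$ increase with $k$.
By uniqueness, $b$ is therefore also the fixed point in $Y_k$ once $\lambda$ is small enough in terms of $k$.
So $\|b\|_{Y_k}\lesssim\lambda^{3/2}$, and \eqref{Eq_Pieces} gives $\|a\|_{1,k}\lesssim\lambda$ for every $k$.

Given a point and a section $s$, cut $s$ off to a box around that point, with sides comparable to $1$ in $x$ and to $\rho$ in $y$.
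Then \eqref{Eq_FTC} with $j=8$ and Cauchy--Schwarz give $\rho|s|\lesssim\|s/\rho\|_8$ at that point.
Applying this to $a$ and its admissible derivatives, we obtain
\begin{equation}\label{Eq_Final}
  a=O(\lambda\rho^{-1}).
\end{equation}
With \eqref{Eq_Differences}, this proves assertion (1).

For (2), take a chart $(x,y)$ as above centred at $x_0\in Q$, and pull back by $(x,y)\mapsto(\lambda x,\lambda y)$.
Then $I_\lambda$ becomes the pullback of $I$ by $(x,y)\mapsto(\lambda x,y)$, which converges smoothly to the pullback of $I|_{N_{x_0}}$.
By \eqref{Eq_Differences} and \eqref{Eq_Final}, the $1$--form $A_\lambda-I_\lambda$ is $O(1)$.
Hence its pullback, and each derivative of its pullback, is $\lesssim\lambda$ on compact sets.

\step{3}{Unobstructedness and irreducibility.}
The operator $\pi_7d_{A_\lambda}R=1+2q(a,R\,\cdot)$ on $Y_8$ differs from the identity by an operator of norm $\lesssim\lambda^{1/2}$.
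It is therefore surjective, and so $d_{A_\lambda}^*$ is injective on $\Omega^2_7(X,\fg_E)$.

Finally, suppose that $A_0$ is irreducible and that $d_{A_\lambda}\xi=0$ for some $\xi\in\Omega^0(X,\fg_E)$.
Then $D\xi=-[a,\xi]$, so $\|\rho D\xi\|\lesssim\lambda\|\xi\|$ by \eqref{Eq_Final}.
Since $|\xi|$ is locally constant and $1/r\in L^2(X)$, we also have $\|\xi/\rho\|\le C\|\xi\|$.
Lemma \ref{Lem_Outer} gives $\|\xi\|\lesssim\lambda\|\xi\|$.
For small $\lambda$ this forces $\xi=0$, which proves (3).
\qed

\end{document}
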